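\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Finitely generated subgroups of profinite completions of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finitely generated pro-$p$ subgroups of the profinite completion of every compact special group $G$, with no hyperbolicity assumption. They are exactly the finitely generated subgroups of the pro-$p$ completion of one virtual retract $A$ of $G$, which is built from infinite cyclic groups by free and direct products. More generally, every finitely generated closed subgroup of $\wh G$ either embeds in $\wh A$ or virtually maps onto a non-abelian free profinite group. The proof rests on a structure theorem for actions on profinite trees that requires no acylindricity.
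\end{abstract}

\section{Introduction}

One way to read the geometry of a group $G$ from its finite quotients is to find out which closed subgroups its profinite completion $\wh G$ can have. This has worked particularly well for the virtually compact special groups of Haglund and Wise \cite{HW}.

Wilton and Zalesskii \cite{WZ1} proved that the finitely generated pro-$p$ subgroups of $\wh G$ are free when such a group $G$ is torsion-free and hyperbolic, and they treated $3$-manifold groups in \cite{WZ2}. Zalesskii \cite[Theorem 1.3]{Z} passed to relatively hyperbolic virtually compact special groups. He proved a Tits alternative for $\wh G$, and showed that its finitely generated pro-$p$ subgroups are virtually free pro-$p$ products of parabolic subgroups and a free pro-$p$ group. In the hyperbolic and toral relatively hyperbolic cases, Lopes and Zalesskii described the finitely generated prosoluble subgroups \cite{LZ1}, and found restrictions on the vertex stabilizers of pro-$\mathcal C$ subgroups, for $\mathcal C$ a proper extension-closed variety of finite groups \cite{LZ2}. All of this work depends on acylindrical actions. Without hyperbolicity, Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ} showed that in a profinite right-angled Artin group the two-generated pro-$p$ subgroups are free or abelian, and the subgroups containing no non-abelian free pro-$p$ group for any $p$ are metabelian and polycyclic.

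Here we remove relative hyperbolicity from Zalesskii's description, prove a converse, and extend the result well beyond pro-$p$ groups.

Write $A_\Lambda$ for the right-angled Artin group of a finite simplicial graph $\Lambda$, and $A_\Lambda^{(p)}$ for its pro-$p$ completion. The graph is a \emph{cograph} if it is empty or is built from single vertices by disjoint unions and joins. In that case $A_\Lambda$ is built from copies of $\Z$ by free and direct products. A profinite group is \emph{large} if some open subgroup maps onto the free profinite group $\wh F_2$ of rank two. Pro-$p$ groups, prosoluble groups and the pro-$\mathcal C$ groups above are not large.

\begin{theorem}\label{main}
Let $G$ be a group with a compact special subgroup $G_0$ of finite index. There is a cograph $\Lambda$ such that $A_\Lambda$ is a virtual retract of $G_0$ and the following hold.
\begin{enumerate}
\item[(i)] If $H$ is a finitely generated closed subgroup of $\wh G$, then either $H$ is large or $H\cap \wh G_0$ embeds in $\wh A_\Lambda$.
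\item[(ii)] For every prime $p$, a finitely generated pro-$p$ group embeds in $\wh G_0$ if and only if it embeds in $A_\Lambda^{(p)}$.
\end{enumerate}
\end{theorem}

Since $\wh A_\Lambda\leq\wh G_0$, the groups $\wh G_0$ and $\wh A_\Lambda$ have the same finitely generated non-large subgroups up to isomorphism. This fails for large subgroups and for infinitely generated pro-$p$ subgroups (Remark \ref{sharp}).

The next theorem locates these subgroups. The role of parabolic subgroups is taken by the direct products inside $G$. We say that an epimorphism \emph{splits over} a subgroup of its target if it has a homomorphic section on that subgroup.

\begin{theorem}\label{position}
A compact special group $G$ has virtual retracts $J_1,\dots,J_n$ $(n\geq0)$, each of finite index in a direct product of two infinite groups, with the following properties.
\begin{enumerate}
\item[(i)] An epimorphism of profinite groups $B\to\wh G$ that splits over each $\wh J_i$ splits over every finitely generated non-large subgroup $H\leq\wh G$. In particular, $H$ embeds in the free profinite product of $\wh J_1,\dots,\wh J_n$ and a free profinite group of finite rank.
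\item[(ii)] Every finitely generated pro-$p$ subgroup of $\wh G$ is the free pro-$p$ product of a free pro-$p$ group and finitely many subgroups of conjugates of the $\wh J_i$.
\end{enumerate}
\end{theorem}

For relatively hyperbolic groups this recovers the pro-$p$ decomposition of \cite{Z} and gives a new alternative, which in the hyperbolic case contains \cite[Theorem B]{LZ1}.

\begin{corollary}\label{relhyp}
Let $G$ be a relatively hyperbolic virtually compact special group. A finitely generated closed subgroup $H$ of $\wh G$ is either large or virtually embeds in a free profinite product of finitely many closures of peripheral subgroups and a free profinite group. If $G$ is torsion-free and hyperbolic, then $H$ is large or projective.
\end{corollary}

We also decide which pro-$p$ right-angled Artin groups occur.

\begin{theorem}\label{raags}
Let $G$ be virtually compact special, $\Delta$ a finite simplicial graph and $p$ a prime. Then $A_\Delta^{(p)}$ embeds in $\wh G$ if and only if $\Delta$ is a cograph and $A_\Delta$ embeds in $G$.
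\end{theorem}

Thus, among virtually compact special groups, the profinite completion determines the set of cographs $\Delta$ with $A_\Delta\leq G$. The cases $\Z^2$ and $F_2\times\Z$, combined with Genevois' criteria \cite{G}, are the profinite characterizations of hyperbolicity and toral relative hyperbolicity in \cite[Theorems 1.1 and 1.2]{Z}.

Behind these results is a theorem on profinite trees. We state its pro-$p$ form here; the general form is Theorem \ref{tree}.

\begin{theorem}\label{ptree}
Let $H$ be a finitely generated pro-$p$ group acting on a profinite tree. Then $H$ is a free pro-$p$ product $H_1\amalg\dots\amalg H_m\amalg F$, where $F$ is free, each $H_i$ has a non-trivial closed normal subgroup that fixes a vertex, and every non-trivial vertex stabilizer is conjugate into some $H_i$.
\end{theorem}

For acylindrical actions this is \cite[Theorem 3.8]{WZ2}. From \cite{WZ1,WZ2} we take the approximation of $H$ by its virtually free quotients, and the idea that a profinite tree is rigid for pro-$p$ actions because it is acyclic at the other primes too. Those papers and \cite{LZ1} apply this idea to the stabilizers of the two ends of an edge. We apply it to the intersection pattern of whole fixed subtrees (Lemma \ref{cover}), and so need no bound on their diameters.

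\section{Preliminaries}

Subgroups of profinite groups and subgraphs of profinite graphs are closed, maps are continuous, and generation is topological. A finitely generated profinite group is second countable and has only finitely many homomorphisms to a given finite group. Our references are \cite{RZ} and \cite{R}.

A \emph{profinite graph} is a profinite space $X$ with a closed set of vertices $V(X)$ and two retractions $d_0,d_1\colon X\to V(X)$. Morphisms and actions commute with $d_0,d_1$; a morphism may send an edge to a vertex. A non-empty graph is \emph{connected} if every map $f$ from it to a profinite space with $f=fd_0=fd_1$ is constant. The connected components of $X$ form a profinite space $\pi_0(X)$. If $L$ acts on $X$, then $\pi_0(X/L)=\pi_0(X)/L$. In particular, $L$ is transitive on the components of the preimage of a connected subgraph of $X/L$.

For a prime $\ell$, let $C^0(X)$ be the group of maps $V(X)\to\F_\ell$, and $C^1(X)$ the group of maps $X\to\F_\ell$ vanishing on $V(X)$. Put $\delta_Xf=fd_1-fd_0$. A \emph{profinite tree} is a graph $T$ such that
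\begin{equation}\label{exact}
0\longrightarrow\F_\ell\longrightarrow C^0(T)\stackrel{\delta_T}{\longrightarrow}C^1(T)\longrightarrow0
\end{equation}
is exact for every $\ell$. For a \emph{pro-$p$ tree} this is required only for $\ell=p$.

A \emph{$B$-covering} is the quotient map $X'\to X'/B$ of a free action of a profinite group $B$ on a profinite graph. It is \emph{trivial} if it has a section that is a morphism. A connected graph is \emph{simply connected} if all its coverings are trivial, and it is then a profinite tree. Every $B$-covering of a profinite tree with $B$ pro-$\ell$ is trivial \cite[Section 3.10]{R}. If the pull-back of a $B$-covering along a morphism from a connected graph is trivial, then the morphism lifts, and two lifts differ by a unique element of $B$.

Let $L$ act on a profinite tree $T$, and let $\wt L$ be the subgroup generated by the vertex stabilizers. We use the following facts, quoted with their numbers in \cite{R}.
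\begin{enumerate}
\item[(T1)] Connected subgraphs of $T$ and the quotient $T/\wt L$ are profinite trees, and are simply connected if $T$ is (Section 2.4, 3.7.3, 3.9.2, 4.1.1). The group $L/\wt L$ acts freely on $T/\wt L$.
\item[(T2)] The fixed set $T^L$ is empty or a subtree, and is non-empty if $L$ is finite (4.1.5, 4.1.8).
\item[(T3)] If $L$ acts freely, then it is projective (4.1.2). If moreover $L\neq1$, it has a unique minimal invariant subtree (2.4.12), so it cannot preserve two disjoint subtrees.
\end{enumerate}
Facts (T2) and (T3) also hold for pro-$p$ groups acting on pro-$p$ trees.

\begin{lemma}\label{quotient}
Let $L$ act on a profinite tree $T$, and let $X'\to X$ be a connected $B$-covering of a subgraph $X$ of $T/L$, with $B$ second countable. If $T$ is simply connected or $B$ is pro-$\ell$, then $B$ is a quotient of $L$.
\end{lemma}

\begin{proof}
A continuous section identifies $X'$ with $B\times X$ so that $d_i(b,x)=(bc_i(x),d_ix)$, where $c_i\colon X\to B$ equals $1$ on vertices. Extend $c_i$ by $1$ to all vertices of $T/L$, and then to the whole of $T/L$; this is possible because $B$ is second countable. The resulting covering of $T/L$ is connected, since $B$ is transitive on its components and preserves the one containing $X'$. So we may assume $X=T/L$.

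Now $T\to X$ lifts to $f\colon T\to X'$, and there is a homomorphism $\lambda\colon L\to B$ with $f(gt)=\lambda(g)f(t)$. The rule $bf(t)\mapsto b\lambda(L)$ defines a map $X'\to B/\lambda(L)$ that is unchanged by $d_0,d_1$. It is therefore constant, and $\lambda$ is onto.
\end{proof}

\section{Finitely generated groups acting on profinite trees}

\begin{definition}
An action of a profinite group $H$ on a profinite tree $T$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $T$ is simply connected and $H$ is not large, or
\item[(b)] $H$ is a pro-$p$ group.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cover}
Let $N$ act freely and admissibly on $T$, and suppose that $T/N$ is the union of connected subgraphs $X_1,\dots,X_m$. Let $N_i$ be the stabilizer of a component of the preimage of $X_i$. Then either $N=N_i$ for some $i$, or $N$ is procyclic and all the $N_i$ are trivial.
\end{lemma}

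\begin{proof}
By (T2), $N$ is torsion-free. Distinct components are disjoint, so (T3) gives $N_i\cap nN_in^{-1}=1$ for $n\notin N_i$. Hence it suffices to prove that $N$ equals some $N_i$ or is procyclic.

Suppose first that $m=2$ and $N_1,N_2\neq N$. Let $V$ be any open normal subgroup with $VN_1,VN_2\neq N$. The preimage of $X_i$ in $T/V$ has $[N:VN_i]\geq2$ components, which we call pieces of type $i$. Let $\Theta$ be the finite bipartite graph whose vertices are the pieces, two pieces being joined by an edge when they meet. It is connected because $T/V$ is. The group $N/V$ is transitive on each type. If a vertex had degree one, then so would all vertices of its type, and there would be only one vertex of the other type. So all degrees are at least two, and $b_1(\Theta)\geq1$.

Let $B$ be a profinite group generated by $b_1(\Theta)$ elements. Label the edges of $\Theta$ by elements that generate $B$, with the label $1$ on a spanning tree. Take a copy of $B\times D$ for each piece $D$. Whenever $D$ of type $1$ meets $D'$ of type $2$, glue $(b,x)\in B\times D$ to $(bb_{DD'},x)\in B\times D'$ for all $x\in D\cap D'$, where $b_{DD'}$ is the label. Each point lies in at most one piece of each type, so this gives a $B$-covering of $T/V$. All the $1\times D$ lie in one component, whose stabilizer contains every label. Thus the covering is connected.

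We apply Lemma \ref{quotient} to $V$. In case (b) we take $B=\Z/\ell$ with $\ell\neq p$ and obtain a contradiction. In case (a), $V$ does not map onto $\wh F_2$, so $b_1(\Theta)=1$ and $\Theta$ is a cycle. An element $x\in N_1$ fixes a vertex of this cycle, so $x^2$ acts trivially on it. Hence $x^2\in VnN_1n^{-1}$ for all $n\in N$ and all small $V$, which forces $x^2=1$. Thus $N_1=1$, and likewise $N_2=1$. Now $N/V$ acts freely on the vertices of the cycle and preserves types. It therefore acts by rotations and is cyclic. So $N$ is procyclic.

For $m>2$, number the subgraphs so that $X_1\cup\dots\cup X_{m-1}$ is connected. By the case $m=2$, either $N$ is procyclic, or $N=N_m$, or the preimage of this union is connected. In the last case we apply induction to the action of $N$ on that preimage.
\end{proof}

Finite generation provides such finite covers, through Smith theory.

\begin{lemma}\label{smith}
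Let a finitely generated profinite group $K$ act on a profinite tree $T$, and let $N$ be an open normal subgroup that acts freely.
\begin{enumerate}
\item[(i)] If $c\in K$ has finite order, then $T^c$ is a component of $NT^c$, and its stabilizer in $N$ is $C_N(c)$.
\item[(ii)] The elements of $K$ of prime power order form finitely many $N$-conjugacy classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=T/N$ and let $\sigma\in K/N$. A point $t\in T$ over $X^\sigma$ is fixed by a unique element of the coset $\sigma$. This element has finite order, depends continuously on $t$, and is the same for $t,d_0t,d_1t$. By (T2), the components of the preimage of $X^\sigma$ are therefore the pairwise disjoint trees $T^c$, where $c\in\sigma$ has finite order. This proves (i). It also shows that the $N$-classes of these elements $c$ correspond to the components of $X^\sigma$.

Let $\sigma$ have order a power of the prime $\ell$. We show that $\delta_{X^\sigma}$ has finite kernel and cokernel; finiteness of the kernel means that $\pi_0(X^\sigma)$ is finite. The map $\delta_X$ has this property, since taking $N$-invariants in \eqref{exact} embeds its cokernel in the finite group $H^1(N,\F_\ell)$. As $X^\sigma=(X^{\sigma^\ell})^\sigma$, it remains to check that the property passes from a graph $Y$ to the fixed graph $Y'$ of an action of $\Z/\ell$.

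Every cochain on $Y'$ extends to an invariant cochain on $Y$. An invariant cochain vanishing on $Y'$ is supported on a clopen set where the action is free, so it is a norm. Hence restriction identifies the Tate group $\wh H^0(\Z/\ell,C^i(Y))$ with $C^i(Y')$. A map of modules with finite kernel and cokernel induces a map of Tate groups with finite kernel and cokernel, and we are done.
\end{proof}

Let $H$ act on $T$. For an open normal subgroup $U$ of $H$ put
\[
S_U=\{t\in T: H_t\not\leq U\}.
\]
This is an $H$-invariant subgraph, possibly empty; it is closed because $H\setminus U$ is compact. Subgraphs of this kind were used for acylindrical actions in \cite{CZ,LZ1}. We write $H_Z$ for the stabilizer of a component $Z$.

\begin{proposition}\label{key}
Let $H$ be finitely generated and act admissibly on $T$. Then $S_U/U$ has finitely many components. For every component $Z$ of $S_U$, the group $H_Z$ has a normal subgroup that fixes a vertex and is not contained in $U$.
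\end{proposition}

\begin{proof}
Let $W\leq U$ be an open normal subgroup of $H$. Put
\[
K=H/\wt W,\qquad N=W/\wt W,\qquad \bar U=U/\wt W,\qquad \bar T=T/\wt W.
\]
Point stabilizers in $K$ are finite, and are the images of those in $H$. Hence $S_U/\wt W$ is the union of the trees $\bar T^c$, where $c$ runs over the set $\Sigma$ of elements of prime power order in $K\setminus\bar U$. By Lemma \ref{smith}, $S_U/W$ is a finite union of images of these trees. Taking $W=U$ gives the first assertion.

The image $Y$ of $Z$ is a component of $S_U/\wt W$, and its stabilizer $K_Y$ is the image of $H_Z$. We claim that $K_Y$ has a finite normal subgroup not contained in $\bar U$.

Put $N_Y=N\cap K_Y$. Lemma \ref{quotient}, applied to $Y\to Y/N_Y\subseteq\bar T/N$, shows that $N_Y$ is a quotient of $N$, and hence of $W$. So its free action on $Y$ is admissible. The tree $Y$ is the union of the $\bar T^c$ with $c\in\Sigma\cap K_Y$, and these form finitely many $N_Y$-orbits. By Lemmas \ref{cover} and \ref{smith} there are two possibilities:
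\begin{enumerate}
\item[(1)] some $c\in\Sigma\cap K_Y$ centralizes $N_Y$;
\item[(2)] $N_Y$ is procyclic, and $C_N(c)=1$ for all $c\in\Sigma\cap K_Y$.
\end{enumerate}
The centre of $C_{K_Y}(N_Y)$ has finite index in it. By Schur's theorem, the torsion elements of $C_{K_Y}(N_Y)$ form a subgroup $R$. It is normal in $K_Y$, and finite because $R\cap N=1$. In case (1) we have $c\in R$, and the claim holds.

In case (2) the automorphism group of $N_Y$ is abelian, so every finite subgroup of $K_Y$ is abelian modulo $R$. For $c\in\Sigma\cap K_Y$ put
\[
M(c)=\{k\in K_Y:[k,c]\in R\}.
\]
This subgroup meets $N_Y$ in $C_N(c)=1$, so it is finite. It contains every finite subgroup of $K_Y$ that contains $c$. Thus for each $y\in Y$ there is a largest finite subgroup $M_y\leq K_Y$ containing $K_y$, and $M_y=M(c)$ when $y\in\bar T^c$. The map $y\mapsto M_y$, with values in the profinite space of subgroups of $K_Y$, is unchanged by $d_0,d_1$. It is continuous on each of the finitely many closed sets $N_Y\bar T^c$, and hence on $Y$. So it is constant, and its value is a normal subgroup as claimed.

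Finite subgroups of $K$ have bounded order, so $K_Y$ has a largest finite normal subgroup. Let $R_W$ be its preimage in $H_Z$. The groups $R_W$ decrease with $W$, and the compact sets $R_W\setminus U$ are non-empty. Hence the normal subgroup $R_\infty=\bigcap_WR_W$ is not contained in $U$. Its image in each $H/\wt W$ is finite, so by (T2) the closed sets $\{v\in V(T):R_\infty v\subseteq Wv\}$ are non-empty. They decrease with $W$, and a point of their intersection is fixed by $R_\infty$.
\end{proof}

The next lemma is a form of Haran's relative projectivity \cite{Har}.

\begin{lemma}\label{lift}
In the setting of Proposition \ref{key}, let $Z_1,\dots,Z_m$ represent the $H$-orbits of components of $S_U$. Let $\beta\colon B\to C$ be an epimorphism of finite groups, of $p$-groups in case {\rm(b)}. Let $\alpha\colon H\to C$ be a homomorphism killing $U$, and let $\gamma_i\colon H_{Z_i}\to B$ be lifts of $\alpha|_{H_{Z_i}}$ killing $U\cap H_{Z_i}$. Then $\alpha$ has a lift $\gamma\colon H\to B$ whose restriction to each $H_{Z_i}$ is conjugate to $\gamma_i$.
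\end{lemma}

\begin{proof}
The group $Q=H/U$ acts on $X=T/U$, freely outside $S=S_U/U$. We have $\pi_0(S)=\bigsqcup_iQ/Q_i$, where $Q_i$ is the image of $H_{Z_i}$. Extend $S\to\pi_0(S)$ to a map $f\colon X\to Q\sqcup\pi_0(S)$. The set of $x$ with $f(qx)=qf(x)$ for all $q$ is clopen, invariant and contains $S$. Its complement is a free $Q$-space and so maps equivariantly to $Q$. We may therefore take $f$ equivariant.

The clopen invariant set $X^*=\{x:fd_0x\neq fd_1x\}$ misses $S$ and $V(X)$. Choose an equivariant map $f^*\colon X^*\to Q$. Send $x\in X^*$ to an edge named $(fd_0x,fd_1x,f^*x)$, running from $fd_0x$ to $fd_1x$, and send any other $x$ to the vertex $fd_0x$. This is an equivariant morphism of $X$ onto a finite connected graph $\Omega$. The points of $\Omega$ with non-trivial stabilizer are the vertices in $\pi_0(S)$.

By ordinary Bass--Serre theory, an extension
\[
1\longrightarrow\pi_1\Omega\longrightarrow\Pi\stackrel{\epsilon}{\longrightarrow}Q\longrightarrow1
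\]
acts on the universal covering tree $\wt\Omega$, and $\Pi=\Pi_1*\dots*\Pi_m*F$. Here $F$ is free and $\Pi_i$ is the stabilizer of a vertex $\omega_i$ lying over the orbit $Q/Q_i$. After translating $Z_i$ and conjugating $\gamma_i$ accordingly, we may assume that $\omega_i$ lies over the image of $Z_i$. Then $\epsilon$ maps $\Pi_i$ isomorphically onto $Q_i$. Regard $\alpha$ and $\gamma_i$ as maps on $Q$ and $Q_i$. There is a homomorphism $\mu\colon\Pi\to B$ with $\beta\mu=\alpha\epsilon$ and $\mu=\gamma_i\epsilon$ on $\Pi_i$.

Put $\Pi_0=\ker\mu\cap\ker\epsilon$. The group of the covering $\wt\Omega/\Pi_0\to\Omega$ embeds in $B$, so $T\to\Omega$ lifts to $\tau\colon T\to\wt\Omega/\Pi_0$. For each $h\in H$ there is then a unique $\psi(h)\in\Pi/\Pi_0$ over $hU$ with $\tau(ht)=\psi(h)\tau(t)$ for all $t$. The map $\psi$ is a continuous homomorphism, and $\gamma=\mu\psi$ lifts $\alpha$.

Since $Z_i$ is connected, $\tau(Z_i)$ is a single vertex, the image of $g\omega_i$ for some $g\in\ker\epsilon$. So $\psi(H_{Z_i})$ lies in the image of $g\Pi_ig^{-1}$, and $\gamma(h)=\mu(g)\gamma_i(h)\mu(g)^{-1}$ for $h\in H_{Z_i}$.
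\end{proof}

\begin{theorem}\label{tree}
Let a finitely generated profinite group $H$ act admissibly on $T$. There is a family $(H_i)_{i\in I}$ of non-trivial subgroups with the following properties.
\begin{enumerate}
\item[(i)] Each $H_i$ is a retract of $H$, and every non-trivial vertex stabilizer is conjugate into some $H_i$.
\item[(ii)] Each $H_i$ is the closure of the union of an ascending sequence of subgroups, each of which has a non-trivial normal subgroup fixing a vertex.
\item[(iii)] Let $B\to C$ be an epimorphism of profinite groups, of pro-$p$ groups in case {\rm(b)}. A homomorphism $\alpha\colon H\to C$ lifts to $B$ if all the restrictions $\alpha|_{H_i}$ do.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose open normal subgroups $U_1\geq U_2\geq\cdots$ with trivial intersection. The graphs $S_n=S_{U_n}$ increase with $n$. Let $z_i$ $(i\in I)$ represent the $H$-orbits in the direct limit of the sets $\pi_0(S_n)$, and let $H_i$ be the closure of the stabilizer of $z_i$. Represent $z_i$ by an ascending sequence of components $Z_{i,n}$ of $S_n$, defined for large $n$. The stabilizer of $z_i$ is the ascending union of the groups $H_{Z_{i,n}}$, so Proposition \ref{key} gives (ii). A vertex with non-trivial stabilizer lies in some $S_n$, which gives the second half of (i).

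\emph{Claim.} Suppose that $B$ is finite, and let $\gamma_i\colon H_i\to B$ be lifts of $\alpha|_{H_i}$, all but finitely many of them trivial. Then $\alpha$ has a lift whose restriction to each $H_i$ is conjugate to $\gamma_i$.

For large $n$, the map $\alpha$ kills $U_n$ and each $\gamma_i$ kills $U_n\cap H_i$. In each $H$-orbit of components of $S_n$ choose a component representing one of the $z_i$, taking $Z_{i,n}$ if it lies in the orbit. The stabilizer of this component is contained in $H_i$. Lemma \ref{lift}, applied to the restrictions of the $\gamma_i$, gives a lift $\gamma^{(n)}$ of $\alpha$. As $\mathrm{Hom}(H,B)$ is finite, one lift $\gamma$ occurs for infinitely many $n$. For fixed $i$, a single element of $B$ conjugates $\gamma_i$ to $\gamma$ on $H_{Z_{i,n}}$ for infinitely many $n$, and hence on $H_i$. This proves the claim.

Take $C=1$. The claim shows that each finite quotient map of $H_i$ extends to $H$. The sets of extensions are finite, and a point of their inverse limit is a retraction $H\to H_i$. This completes (i).

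Next let $U$ be an open normal subgroup of $H$. For each $i$ with $H_i\not\leq U$, the claim gives a homomorphism $H\to H/U$ that is non-trivial on $H_i$ and trivial on all other $H_j$. So there are only finitely many such $i$. When $B$ is finite in (iii), we may therefore choose almost all the lifts $\gamma_i$ trivial, and the claim applies. The general case follows by taking the inverse limit of the finite non-empty sets of lifts over the finite quotients of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ptree}]
Apply Theorem \ref{tree} in case (b). By the claim in its proof, homomorphisms to $\Z/p$ from finitely many of the $H_i$ extend simultaneously to $H$. Hence $I$ is finite and $\bigoplus_iH_i/\Phi(H_i)$ embeds in the Frattini quotient $H/\Phi(H)$. Since $H_i$ is finitely generated, $\Phi(H_i)$ is open, so the ascending sequence in (ii) reaches $H_i$.

Choose a free pro-$p$ group $F$ and a homomorphism $\theta\colon\coprod_iH_i\amalg F\to H$ that extends the inclusions and is bijective on Frattini quotients. By (iii), $\theta$ has a section. The section is onto modulo the Frattini subgroup, hence onto. So $\theta$ is an isomorphism.
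\end{proof}

\begin{remark}\label{acyl}
Suppose that the fixed tree of every non-trivial element has finite diameter, as it does for acylindrical actions. Then each factor $H_i$ in Theorem \ref{ptree} preserves a subtree of finite diameter, and so fixes a vertex.
\end{remark}

\section{Quasiconvex subgroups of right-angled Artin groups}

Let $\Gamma$ be a finite simplicial graph, and let $D_\Gamma$ stand for any one of $A_\Gamma$, $\wh A_\Gamma$ and $A_\Gamma^{(p)}$. Each full subgraph $\Delta$ gives a retract $D_\Delta$. Applying the retraction shows that
\begin{equation}\label{support}
\text{a subgroup conjugate into $D_\Delta$ and into $D_{\Delta'}$ is conjugate into $D_{\Delta\cap\Delta'}$.}
\end{equation}
For each vertex $v$, the group $D_\Gamma$ is an HNN extension of $D_{\Gamma-v}$ over $D_{\lk v}$ (see \cite{CPZ}). Let $T_v$ be the associated abstract, profinite or pro-$p$ tree. The profinite one is simply connected \cite[Theorem 6.3.5]{R}. By (T2) and \eqref{support}, $D_\Gamma$ is torsion-free.

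A subgroup is \emph{inessential} if it is conjugate into $D_\Delta$ for a proper full subgraph $\Delta$, that is, if it fixes a vertex of some $T_v$. Otherwise it is \emph{essential}, and then so are its subgroups of finite index. We call $\Gamma$ \emph{irreducible} if it has at least two vertices and is not a join. For $A_\Gamma$, part (i) below is in \cite{AM}.

\begin{lemma}\label{normalizer}
Let $\Gamma$ be irreducible.
\begin{enumerate}
\item[(i)] The normalizer of a non-trivial inessential subgroup is inessential.
\item[(ii)] A subgroup $M\times N$ with $M,N\neq1$ is inessential, provided it is pro-$p$ when $D_\Gamma=\wh A_\Gamma$.
\item[(iii)] In $A_\Gamma$ and in $A_\Gamma^{(p)}$ the centre is trivial, and any two non-trivial normal subgroups intersect non-trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conjugate the subgroup $R$ into $D_\Delta$ with $\Delta$ minimal. As $\Gamma$ is not a join, there is $v\notin\Delta$ with $\Delta\not\subseteq\lk v$. Then $R$ fixes a vertex of $T_v$, and by \eqref{support} it fixes no edge. So its fixed tree is a single vertex, which the normalizer must fix.

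(ii) Choose non-trivial $m\in M$ and $n\in N$. The group $\langle m\rangle\times\langle n\rangle$ cannot act freely on $T_v$, so it contains an inessential subgroup $R\neq1$. Now apply (i) three times: $m$ normalizes $R$, the group $N$ normalizes $\langle m\rangle$, and $M\times N$ normalizes $N$.

(iii) By (i), non-trivial normal subgroups are essential. The centre normalizes $\langle v\rangle$, so it is inessential and hence trivial. The other assertion follows from (ii).
\end{proof}

Put $A=A_\Gamma$, with its standard Cayley graph. A subgroup $G\leq A$ is \emph{quasiconvex} if all geodesics between points of $G$ stay within a bounded distance of $G$. By \cite[Theorem H]{Hag}, this holds if and only if $G$ acts with finitely many orbits on a non-empty convex set $Y\subseteq A$, and one can then take $1\in Y$. Quasiconvexity passes to conjugates and to subgroups of finite index. Every compact special group is a quasiconvex subgroup of some $A_\Gamma$ \cite{HW}.

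The next proof is the canonical completion and retraction of \cite{HW,Hag}. We include it because we need its effect on inessential subgroups.

\begin{lemma}\label{retract}
A quasiconvex subgroup $G$ is a virtual retract of $A$, so that $\wh G\leq\wh A$. It has finitely many inessential quasiconvex subgroups $P_1,\dots,P_k$ such that every inessential subgroup of $G$ is conjugate in $G$ into some $P_j$, and every inessential subgroup of $\wh G$ is conjugate in $\wh G$ into some $\wh P_j$.
\end{lemma}

\begin{proof}
Take $Y\ni1$ as above. For $y\in Y$ and a vertex $v$, the set $\{n:yv^n\in Y\}$ is an interval. If it is infinite, then it is periodic, since $G$ has finitely many orbits; so it is $\Z$. Put $y\cdot v=yv$ if $yv\in Y$, and otherwise put $y\cdot v=yv^n$ with $n$ the least point of the interval. This permutation of $Y$ commutes with $G$. For adjacent $u,v$ the set $\{(i,j):yu^iv^j\in Y\}$ is a product of intervals, so the two permutations commute. We obtain a right action of $A$ on $Y$ with $y\cdot A_\Delta\subseteq yA_\Delta$. By convexity, $1\cdot y=y$ for $y\in Y$. Hence $A_0=\{a:1\cdot a\in G\}$ is a subgroup of finite index, and $r(a)=1\cdot a$ is a retraction $A_0\to G$.

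Let the $P_j$ be the groups $G\cap yA_\Delta y^{-1}$, where $\Delta$ runs over the proper full subgraphs and $y$ over representatives of the $G$-orbits in $Y$. Such a group has finitely many orbits on the convex set $Y\cap yA_\Delta$, so it is quasiconvex.

Let $a\in A$ and $y=1\cdot a$. If $d\in A_\Delta$ and $ada^{-1}\in A_0$, then $r(ada^{-1})y=y\cdot d\in yA_\Delta$. Thus
\[
r(A_0\cap aA_\Delta a^{-1})\leq G\cap yA_\Delta y^{-1}.
\]
Since $r$ fixes $G$, this proves the assertion for $G$. The assertion for $\wh G$ follows on applying the completion of $r$, because $\wh A=\wh A_0A$ and $\wh A_0\cap a\wh A_\Delta a^{-1}$ is the closure of $A_0\cap aA_\Delta a^{-1}$.
\end{proof}

To construct subgroups we need a ping-pong argument that preserves quasiconvexity.

\begin{lemma}\label{combination}
Let $\Gamma$ be irreducible and $G\leq A$ essential. If $L_1,\dots,L_k$ are non-trivial inessential quasiconvex subgroups of $G$, not necessarily distinct, then $G$ has a quasiconvex subgroup isomorphic to $L_1*\dots*L_k$.
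\end{lemma}

\begin{proof}
Since $\Gamma$ is irreducible, the essential subgroup $G$ contains an essential cyclic subgroup $\langle g\rangle$ \cite[Theorem 6.16]{MO}. After conjugating in $A$, we may assume that $g$ is a cyclically reduced word. It involves every generator, and its powers are geodesic words.

We use the hyperplanes of the universal cover of the Salvetti complex. They are labelled by vertices of $\Gamma$, crossing hyperplanes have adjacent labels, and a path is geodesic if and only if it crosses no hyperplane twice. Suppose a geodesic crosses $\hh$ and later $\hh'$. Write $\hh^+$ for the half-space beyond $\hh$, and $\hh\prec\hh'$ if $\hh'^+\subseteq\hh^+$. This holds whenever the labels are equal or non-adjacent.

The complement graph of $\Gamma$ is connected. So there is $s$ such that any two vertices are the ends of a sequence $v_0,v_1,\dots,v_{s+1}$ in which consecutive terms are equal or non-adjacent and $v_1,\dots,v_s$ include all vertices. Put $w=g^s$. Choosing a letter $v_i^{\pm1}$ in the $i$-th copy of $g^{\pm1}$ gives the following.
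\begin{enumerate}
\item[$(*)$] If a geodesic reads $w^{\pm1}$ somewhere between crossing $\hh$ and crossing $\hh'$, then $\hh\prec\hh'$, and hyperplanes of every label separate $\hh$ from $\hh'$.
\end{enumerate}
An element stabilizing both $\hh$ and $\hh'$ then preserves, for each $v$, the finite non-empty chain of separating hyperplanes labelled $v$. It is thus conjugate into every $A_{\lk v}$, and is trivial by \eqref{support}.

Let $L$ be an inessential subgroup. It fixes a vertex $o$ of some $T_v$, whose edges are the hyperplanes labelled $v$. The ray $ggg\cdots$ defines a ray in $T_v$, which eventually leads away from $o$. An element of $L$ fixing a far edge $\hh$ of this ray fixes all edges between $o$ and $\hh$, and so is trivial. Hence the half-spaces $x\hh^+$ $(x\in L)$ are pairwise disjoint. For large $m$ we have $g^m\in\hh^+$, and by $(*)$ every hyperplane $\hh'$ crossed between $g^m$ and $g^mw$ has $\hh'^+\subseteq\hh^+$. For $1\neq x\in L$, join the points
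\[
g^mw,\quad g^m,\quad xg^m,\quad xg^mw
\]
in order by geodesics. Of these four points, $\hh'^+$ contains only the first and $x\hh'^+$ only the last. So the whole path is geodesic.

The same argument applies to $g^{-1}$. Fix a large $m$, and put $L_0=g^{-m}L_1g^m$ and $L'_i=g^mL_ig^{-m}$. Writing elements as geodesic words, we have shown that
\begin{equation}\label{reduced}
w^{-1}xw\quad(1\neq x\in L_0)\qquad\text{and}\qquad wyw^{-1}\quad(1\neq y\in L_i')
\end{equation}
are geodesic words. Choose distinct non-trivial $x_1,\dots,x_k\in L_0$, put $M_i=x_iwL_i'w^{-1}x_i^{-1}$, and let $M\leq G$ be generated by the $M_i$. A non-empty alternating product of non-trivial elements of the $M_i$ is represented by a word
\begin{equation}\label{word}
u_0\,w\,u_1\,w^{-1}\,u_2\,w\cdots w^{-1}\,u_{2r}.
\end{equation}
Here each $u_j$ with $j$ odd is a non-trivial element of some $L'_i$, and the $u_j$ with $j$ even lie in a fixed finite subset of $L_0\setminus\{1\}$.

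A non-geodesic word contains two mutually inverse letters $v^{\pm1}$ with only letters of $\lk v$ between them. In \eqref{word}, such a pair cannot enclose a copy of $w^{\pm1}$, and by \eqref{reduced} it cannot occur otherwise. So \eqref{word} is geodesic, and $M=M_1*\dots*M_k$.

Let $q$ be a vertex on any geodesic from $1$ to the element \eqref{word}. The set $\mathcal I$ of hyperplanes separating $1$ from $q$ consists of hyperplanes crossed by \eqref{word}, and is closed downwards under $\prec$. Let $j$ be the last index such that $\mathcal I$ contains a hyperplane of $u_j$, or $j=0$ if there is none. By $(*)$, $\mathcal I$ contains all hyperplanes before the copy of $w^{\pm1}$ preceding $u_j$, and none after the copy following $u_{j+1}$. Therefore $q$ is within $3|w|$ of the median $q'$ of $q$ and the two endpoints of the segment $u_j$. The point $q'$ lies on a geodesic between these endpoints.

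For $j$ even, the endpoints are boundedly close to each other and to $M$. For $j$ odd, they lie in one coset $hx_iwL'_i=hM_ix_iw$ with $h\in M$, and $L_i'$ is quasiconvex. In both cases $q'$ is within a uniform distance of $M$. So $M$ is quasiconvex.
\end{proof}

\begin{definition}
A finite simplicial graph $\Delta$ is \emph{realized} in a quasiconvex subgroup $G\leq A$ if every subgroup of finite index in $G$ contains a quasiconvex subgroup that retracts onto a copy of $A_\Delta$.
\end{definition}

By Lemma \ref{retract}, $A_\Delta$ is then a virtual retract of $G$. A single vertex is realized whenever $G\neq1$. Indeed, $A$ is residually torsion-free nilpotent \cite{DK}, so its non-trivial finitely generated subgroups map onto $\Z$.

\begin{proposition}\label{cases}
Let $G\leq A_\Gamma$ be quasiconvex and essential. Then one of the following holds.
\begin{enumerate}
\item[(F)] $G$ is free of finite rank.
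\item[(P)] $\Gamma$ is the join of $\Gamma_1$ and $\Gamma_2$, and $G$ has finite index in $G_1\times G_2$, with $G_i\leq A_{\Gamma_i}$ non-trivial and quasiconvex. The join of a graph realized in $G_1$ and a graph realized in $G_2$ is realized in $G$.
\item[(I)] $\Gamma$ is irreducible and the groups $P_j$ of Lemma \ref{retract} are not all trivial. A finite disjoint union of graphs, each realized in some $P_j$, is realized in $G$. If $H\leq\wh G$ is finitely generated and not large, then the subgroups $H_i$ given by Theorem \ref{tree} for its action on $T_v$ are finitely generated, not large, and conjugate in $\wh G$ into the $\wh P_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Gamma$ has at most one vertex, then (F) holds. Suppose $\Gamma$ is a join, and let $G_1,G_2$ be the projections of $G$. They are non-trivial because $G$ is essential. The convex set $Y$ is a product $Y_1\times Y_2$ of convex sets, and $G_i$ has finitely many orbits on $Y_i$. Since $G_1\times G_2$ acts freely on $Y$, the index of $G$ in it is finite. Every subgroup of finite index in $G$ contains a product of subgroups of finite index in $G_1$ and $G_2$, and (P) follows.

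Let $\Gamma$ be irreducible. If all $P_j$ are trivial, then $G$ acts freely on the abstract tree $T_v$, and (F) holds. Otherwise, the assertion about graphs follows by applying Lemma \ref{combination} to the subgroups of finite index in $G$. The $H_i$ are retracts of $H$, so they are finitely generated and not large. By Lemma \ref{normalizer}(i), the subgroups in Theorem \ref{tree}(ii) are inessential. Their fixed sets in the compact space $\bigsqcup_uV(T_u)$ form a descending sequence of non-empty closed sets. Hence $H_i$ is inessential, and Lemma \ref{retract} applies.
\end{proof}

\section{Subgroups of profinite completions of virtually special groups}

We first compare the two completions of the group of a cograph. We shall use that subgroups of the factors of a free profinite or pro-$p$ product generate their own free product \cite[Section 9.1]{RZ}.

\begin{lemma}\label{cograph}
Let $\Delta$ be a finite simplicial graph.
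\begin{enumerate}
\item[(i)] Each of $A_\Delta$ and $A^{(p)}_\Delta$ embeds in all of its subgroups of finite index.
\item[(ii)] If $\Delta$ is a cograph, then a finitely generated pro-$p$ group embeds in $\wh A_\Delta$ if and only if it embeds in $A_\Delta^{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Map $A_\Delta$ onto $\Z/n$ by sending one vertex $v$ to $1$ and the others to $0$. The kernel is the right-angled Artin group on $n$ copies of $\Delta$ glued along the star of $v$ (see \cite{BKS}). It retracts onto the copy of $A_\Delta$ generated by $v^n$ and the other vertices. So $v\mapsto v^n$ defines an injective endomorphism of $A_\Delta$, and of $A_\Delta^{(p)}$ when $n$ is a power of $p$. Compose these endomorphisms over all $v$, for a suitable $n$.

(ii) We use induction, proving also that $\wh A_\Delta\to A_\Delta^{(p)}$ splits. Single vertices and joins are immediate. Let $\Delta=\Delta_1\sqcup\Delta_2$ with both parts non-empty, and write $A_\Delta^{(p)}=D=D_1\amalg D_2$. Conjugate sections over $D_1$ and $D_2$ into one Sylow $p$-subgroup of $\wh A_\Delta$. They then define a homomorphism $D\to\wh A_\Delta$. Its composite with $\wh A_\Delta\to D$ is the identity modulo $\Phi(D)$, and hence an automorphism. This gives the splitting, and one implication.

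Conversely, let $H\leq\wh A_{\Delta}$ be finitely generated and pro-$p$. Apply Theorem \ref{ptree} and Remark \ref{acyl} to the tree of the free profinite product $\wh A_{\Delta_1}\amalg\wh A_{\Delta_2}$. By induction, $H$ is a free pro-$p$ product of finitely many groups, each of which embeds in $D_1$ or $D_2$. Map each $D_i$ onto $\Z/p^n$. By the Kurosh theorem for open subgroups, the kernel of $D\to(\Z/p^n)^2$ has a free product decomposition with $p^n$ conjugates of an open subgroup of each $D_i$ among its factors. By (i), it contains a copy of $H$ when $n$ is large.
\end{proof}

In the next three proofs $G$ is a quasiconvex subgroup of $A_\Gamma$, and we argue by induction on the number of vertices of $\Gamma$. An inessential quasiconvex subgroup is conjugate to a quasiconvex subgroup of a smaller right-angled Artin group. So we may assume that $G$ is essential, and the induction hypothesis applies to the groups $G_i$ and $P_j$ of Proposition \ref{cases}.

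\begin{proof}[Proof of Theorem \ref{position}]
We construct quasiconvex subgroups $J_i$. In case (F) none are needed, as subgroups of $\wh G$ are projective. In case (P) take $J_1=G$.

In case (I) take the union of the lists for the $P_j$. By induction, an epimorphism as in (i) splits over every finitely generated non-large subgroup of each $\wh P_j$, and hence over all their conjugates. So it splits over each $H_i$, and over $H$ by Theorem \ref{tree}(iii). For the embedding, apply this to an epimorphism $\wh J_1\amalg\dots\amalg\wh J_n\amalg\wh F\to\wh G$ extending the inclusions. For (ii), apply the induction hypothesis to each factor $H_i$ in Theorem \ref{ptree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Open subgroups of finitely generated non-large groups are finitely generated and non-large, so we may assume $G=G_0$. We prove the following statement.
\begin{quote}
There are a cograph $\Lambda$ realized in $G$, a subgroup $E\leq\wh A_\Lambda$, and an epimorphism $\phi\colon E\to\wh G$ that splits over every finitely generated non-large subgroup.
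\end{quote}
This gives (i). It also gives (ii), by Lemma \ref{cograph}(ii) and the inclusion $\wh A_\Lambda\leq\wh G$.

In case (F), let $\Lambda$ be the edgeless graph with $A_\Lambda\cong G$, and let $\phi$ be an isomorphism.

In case (P), take $(\Lambda_i,E_i,\phi_i)$ for $G_i$. Let $\Lambda$ be the join of $\Lambda_1$ and $\Lambda_2$, and let $\phi$ be the restriction of $\phi_1\times\phi_2$ to the preimage $E$ of $\wh G$. The two projections of a finitely generated non-large subgroup $H$ are finitely generated and non-large. The product of sections over them restricts to a section over $H$.

In case (I), take $(\Lambda_j,E_j,\phi_j)$ for $P_j$, and suppose that $G$ has $r$ generators. Let $\Lambda$ be the disjoint union of the $\Lambda_j$ and $r$ further vertices. It is realized in $G$. Put
\[
E=E_1\amalg\dots\amalg E_k\amalg\wh F_r\leq\wh A_\Lambda,
\]
and define $\phi$ by the $\phi_j$ and an epimorphism $\wh F_r\to\wh G$. As in the preceding proof, $\phi$ splits over each $H_i$ and therefore over $H$.
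\end{proof}

For embeddings between abstract right-angled Artin groups, the special role of cographs was observed by Kim and Koberda \cite{KK}. The next proof treats the abstract and pro-$p$ cases together.

\begin{proof}[Proof of Theorem \ref{raags}]
By Lemma \ref{cograph}(i) we may assume that $G$ is compact special. Suppose either that $D=A_\Delta^{(p)}$ lies in $\wh G$, or that $\Delta$ is a cograph and $D=A_\Delta$ lies in $G$. We show that $\Delta$ is a cograph realized in $G$. This suffices, since then $A_\Delta\leq G$ and $A_\Delta^{(p)}\leq\wh A_\Delta\leq\wh G$.

In case (F) the group $D$ is free, so $\Delta$ has no edges. If $G$ has rank $r\leq1$, then $\Delta$ has at most $r$ vertices. If $r\geq2$, then every edgeless graph is realized, by Schreier's formula.

In case (P), let $N_j$ be the kernel of the projection of $D$ to the $j$-th factor, so that $N_1\cap N_2=1$. The join decomposition of $\Delta$ gives $D=D_1\times\dots\times D_t\times Z$, where the $D_i$ correspond to irreducible graphs and $Z$ is free abelian (abstract or pro-$p$). By Lemma \ref{normalizer}(iii), each $D_i$ meets $N_1$ or $N_2$ trivially. As $D/N_1$ is torsion-free, $Z=Z_1\times Z_2$ with $Z_2=Z\cap N_1$, and then $Z_j\cap N_j=1$ for both $j$. So $D=D'_1\times D'_2$, where $D_j'$ is the product of $Z_j$ and of some factors $D_i$ that meet $N_j$ trivially.

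The group $N_j\cap D'_j$ centralizes these centreless factors, so it lies in $Z_j$ and is trivial. Thus $D'_j$ embeds in $G_j$ or $\wh G_j$. Moreover, $\Delta$ is the join of two full subgraphs whose groups are isomorphic to $D_1'$ and $D_2'$. Induction and Proposition \ref{cases} finish this case.

In case (I) it suffices to show that each component $\Delta_0$ of $\Delta$ is a cograph realized in some $P_j$. This is clear for a single vertex. Otherwise, by Lemma \ref{retract} and induction, we only need the corresponding subgroup $D_0\leq D$ to be inessential. In the abstract case $\Delta_0$ is a join, and Lemma \ref{normalizer}(ii) applies.

In the pro-$p$ case, $D_0$ is not procyclic and is not a non-trivial free product. Indeed, on the tree of a free pro-$p$ product a non-trivial element fixes at most one vertex, and so by (T3) every copy of $\Z_p^2$ fixes a vertex. Since $\Delta_0$ is connected, all generators of $D_0$ would fix the same vertex. Theorem \ref{ptree}, applied to $T_v$, now gives $D_0$ a non-trivial inessential normal subgroup. By Lemma \ref{normalizer}(i), $D_0$ is inessential.
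\end{proof}

\begin{remark}\label{sharp}
Let $G$ be a compact special group that is the fundamental group of a closed hyperbolic surface. Any $A_\Lambda\leq G$ is free, so all subgroups of $\wh A_\Lambda$ are projective. But $\wh G$ and its Sylow subgroups have cohomological dimension two. Hence Theorem \ref{main} needs both finite generation and the alternative that $H$ is large.

Theorem \ref{ptree} is false for pro-$p$ trees. If $\Delta$ is the path on four vertices, then $A^{(p)}_\Delta$ is freely indecomposable, and by Lemma \ref{normalizer}(i) none of its non-trivial normal subgroups fixes a vertex of the pro-$p$ tree $T_v$.
\end{remark}

\begin{remark}
If $G_0$ is normal in $G$ and $p\nmid[G:G_0]$, then Theorem \ref{main}(ii) lists all finitely generated pro-$p$ subgroups of $\wh G$. For the remaining primes we do not determine which finite extensions occur in a given $\wh G$. As $G$ varies, all of them occur: if an open normal subgroup $H_0$ of $H$ embeds in $A_\Lambda^{(p)}$ with $\Lambda$ a cograph, then $H$ embeds in the profinite completion of the virtually compact special group $A_\Lambda\wr(H/H_0)$.
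\end{remark}

\section{Relatively hyperbolic groups}

We use two standard facts \cite{O}. The peripheral subgroups of a relatively hyperbolic group are almost malnormal, and an element of infinite order that is not conjugate into one of them has virtually cyclic centralizer.

\begin{proof}[Proof of Corollary \ref{relhyp}]
Apply Theorem \ref{position} to a compact special subgroup $G_0$ of finite index. Each $J_i$ has infinite torsion-free normal subgroups $J'$ and $J''$ with $J'\cap J''=1$. A non-trivial element of $J'$ has $\Z^2$ in its centralizer, so it lies in a conjugate $P$ of a peripheral subgroup. Almost malnormality gives first $J''\leq P$ and then $J_i\leq P$. Thus $\wh J_i$ lies in the closure of $P$, and the first assertion follows from Theorem \ref{position}(i) applied to $H\cap\wh G_0$.

If $G$ is hyperbolic there are no $J_i$, so a non-large $H$ is virtually projective. If $G$ is also torsion-free, then it has finite cohomological dimension. It is good in the sense of Serre \cite{MZ}, so $\wh G$ is torsion-free. By Serre's theorem, a torsion-free profinite group has the same cohomological dimension as its open subgroups. Hence $H$ is projective.
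\end{proof}

When $H$ is pro-$p$, the same argument and Theorem \ref{position}(ii) express $H\cap\wh G_0$ as a free pro-$p$ product of parabolic subgroups and a free pro-$p$ group. This is the decomposition from which the graph of groups in \cite[Theorem 1.3(ii)]{Z} is deduced there, by means of \cite{WeZ}.

\begin{thebibliography}{WZ2}

\bibitem[AM]{AM} Y. Antol\'{\i}n and A. Minasyan, Tits alternatives for graph products, \emph{J. Reine Angew. Math.} 704 (2015).

\bibitem[BKS]{BKS} M. Bestvina, B. Kleiner and M. Sageev, The asymptotic geometry of right-angled Artin groups, I, \emph{Geom. Topol.} 12 (2008).

\bibitem[CPZ]{CPZ} M. Casals-Ruiz, M. Pintonello and P. Zalesskii, Pro-$\mathcal C$ RAAGs, arXiv:2311.13439.

\bibitem[CZ]{CZ} Z. Chatzidakis and P. Zalesskii, Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation, \emph{Israel J. Math.} 247 (2022).

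\bibitem[DK]{DK} G. Duchamp and D. Krob, The lower central series of the free partially commutative group, \emph{Semigroup Forum} 45 (1992).

\bibitem[G]{G} A. Genevois, Algebraic characterisation of relatively hyperbolic special groups, arXiv:1709.01258.

\bibitem[Hag]{Hag} F. Haglund, Finite index subgroups of graph products, \emph{Geom. Dedicata} 135 (2008).

\bibitem[HW]{HW} F. Haglund and D. T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem[Har]{Har} D. Haran, On closed subgroups of free products of profinite groups, \emph{Proc. London Math. Soc.} 55 (1987).

\bibitem[KK]{KK} S.-h. Kim and T. Koberda, Embedability between right-angled Artin groups, \emph{Geom. Topol.} 17 (2013).

\bibitem[LZ1]{LZ1} L. C. Lopes and P. A. Zalesskii, Prosoluble subgroups of the profinite completion of the fundamental group of compact $3$-manifolds, arXiv:2408.04152.

\bibitem[LZ2]{LZ2} L. C. Lopes and P. A. Zalesskii, Pro-$\mathcal C$ groups acting on profinite trees, arXiv:2607.23875.

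\bibitem[MO]{MO} A. Minasyan and D. Osin, Acylindrical hyperbolicity of groups acting on trees, \emph{Math. Ann.} 362 (2015).

\bibitem[MZ]{MZ} A. Minasyan and P. Zalesskii, Virtually compact special hyperbolic groups are conjugacy separable, \emph{Comment. Math. Helv.} 91 (2016).

\bibitem[O]{O} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem[R]{R} L. Ribes, \emph{Profinite Graphs and Groups}, Springer, 2017.

\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

\bibitem[WeZ]{WeZ} T. Weigel and P. Zalesskii, Virtually free pro-$p$ products, \emph{Israel J. Math.} 221 (2017).

\bibitem[WZ1]{WZ1} H. Wilton and P. Zalesskii, Distinguishing geometries using finite quotients, \emph{Geom. Topol.} 21 (2017).

\bibitem[WZ2]{WZ2} H. Wilton and P. Zalesskii, Pro-$p$ subgroups of profinite completions of $3$-manifold groups, arXiv:1612.00198.

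\bibitem[Z]{Z} P. Zalesskii, The profinite completion of relatively hyperbolic virtually special groups, arXiv:2205.13201.

\end{thebibliography}

\end{document}
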